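\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{On the limits of blown-up Hopf manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth limit of blown-up primary Hopf surfaces contains a global spherical shell. We show that this fails in every dimension $n\geq 3$, even up to bimeromorphic maps and coverings. The blow-up of the standard Hopf manifold along a linear Hopf submanifold of codimension two has infinitely many pairwise non-bimeromorphic smooth limits, and none of them is a meromorphic image of a Kato manifold of any dimension. We also construct smooth limits of Vaisman manifolds which are not bimeromorphic to any locally conformally K\"ahler manifold. Hence the locally conformally K\"ahler analogue of Fujiki's class $\mathcal C$ is not closed under deformations.
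\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Kato manifold} is a compact complex manifold of dimension $n\geq 2$ containing a \emph{global spherical shell}, that is, a biholomorphic copy of a neighbourhood of the unit sphere of $\CC^n$ which does not disconnect it. Kato proved in \cite{kato} that such a manifold has fundamental group $\ZZ$ and is a smooth limit of modifications of primary Hopf manifolds. Here a \emph{smooth limit} of manifolds with a given property means the central fibre of a proper holomorphic submersion onto a disc whose other fibres have this property.

For surfaces the converse holds: every smooth limit of blown-up primary Hopf surfaces contains a global spherical shell. This follows from the global spherical shell conjecture, proved in the recent preprint \cite{gss} (see Remark~\ref{surfaces}). In higher dimension a modification can have centres of positive dimension, and these may cross every shell. The converse then takes a bimeromorphic form: \emph{is a smooth limit of modifications of primary Hopf manifolds bimeromorphic to a Kato manifold?} We show that the answer is negative.

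\begin{thm*}[see Theorem~\ref{main}]
Let $n\geq 3$ and $0<q<1$. Let $\hat H$ be the blow-up of the Hopf manifold $(\CC^n\setminus\{0\})/q^{\ZZ}$ along $(\CC^{n-2}\setminus\{0\})/q^{\ZZ}$. Then $\hat H$ has infinitely many pairwise non-bimeromorphic smooth limits, none of which is the image of a Kato manifold, of any dimension, by a dominant meromorphic map.
\end{thm*}

For $n=3$, the manifold $\hat H$ is a Hopf threefold blown up along one elliptic curve. The theorem does not decide whether a smooth limit of manifolds which themselves contain a global spherical shell must contain one. We leave this finer question open.

There is a parallel problem for \emph{locally conformally K\"ahler (lcK)} metrics, which exist on all Kato surfaces by Brunella's theorem \cite{bru}. Belgun \cite{bel} showed that the existence of an lcK metric is not an open condition in families. As for closedness, Hironaka's example \cite{hir} shows that even in the K\"ahler case one has to allow bimeromorphic maps. The classical conjecture is that a smooth limit of K\"ahler manifolds belongs to Fujiki's class $\mathcal C$, i.e.\ is bimeromorphic to a K\"ahler manifold (see \cite{pop}). Its lcK analogue turns out to be false, even for Vaisman metrics.

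\begin{thm*}[see Theorem~\ref{main}]
In every dimension $n\geq 3$ there is a Vaisman manifold with fundamental group $\ZZ$ which has infinitely many pairwise non-bimeromorphic smooth limits, such that no finite unramified covering of any of them is bimeromorphic to an lcK manifold.
\end{thm*}

Our families are products outside the central fibre. By a theorem of Kontsevich and Tschinkel \cite{kt}, two smooth proper algebraic families over a complex curve with birational generic fibres have birational special fibres. For compact complex manifolds we find instead:

\begin{cor*}[see Corollary~\ref{fillings}]
In every dimension $n\geq3$ there is a compact complex manifold $M$ without rational curves such that the family $M\times\CC^*\to\CC^*$ has infinitely many smooth proper extensions over $\CC$ with pairwise non-bimeromorphic central fibres.
\end{cor*}

The families are elementary. They are bundles of Hopf manifolds over $\CP^1$, and they come from the classical jump of the splitting type of a vector bundle (cf.\ \cite{bri}). The work lies in finding an obstruction which survives meromorphic maps. The fundamental group of a primary Hopf surface has a preferred generator, namely the contraction. Our limits receive maps from two Hopf surfaces whose contractions go to opposite generators of $\pi_1\cong\ZZ$. We prove that a Lee class, or the class of a strongly pseudoconvex hypersurface, is never negative on a contraction, even when the Hopf surface is related to the manifold only by a correspondence. Sign restrictions on Lee classes were found earlier by Tsukada \cite{tsu} for Vaisman manifolds, by Apostolov and Dloussky \cite{ad} for surfaces, and by Ornea and Verbitsky \cite{ov} for lcK manifolds with potential. Proposition~\ref{signlck} is a version of this idea for correspondences. Proposition~\ref{signgsph} uses the classical argument of Hartogs and Levi with a supporting holomorphic disc.

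The plan is the following. In Section~\ref{SecCorr} we introduce Hopf correspondences and transport them along meromorphic maps. Section~\ref{SecSign} contains the two sign restrictions and the resulting obstruction. In Section~\ref{SecBundles} we describe Hopf bundles over $\CP^1$, and in Section~\ref{SecLimits} we construct the limits.

\subsection*{Notation}
Manifolds are connected. For $0<\lambda<1$ we put $S_\lambda:=(\CC^2\setminus\{0\})/\lambda^{\ZZ}$ and
\[
\tau(z):=\frac{\log\|z\|}{\log\lambda},\qquad z\in\CC^2\setminus\{0\}.
\]
Since $\tau(\lambda z)=\tau(z)+1$, the form $d\tau$ descends to $S_\lambda$. Its class $\eps\in H^1(S_\lambda,\RR)$ takes the value $1$ on the contraction $z\mapsto\lambda z$. We normalize $d^c$ so that $dd^c=i\partial\bar\partial$. If $V$ is a vector bundle, $V^\times$ is the complement of its zero section.

\section{Hopf correspondences}\label{SecCorr}

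We first recall how $H^1$ behaves under meromorphic maps. Let $f:Y\dashrightarrow X$ be a dominant meromorphic map of compact complex manifolds. Resolving its graph, we obtain a compact complex manifold $Z$, a modification $\mu:Z\to Y$ and a surjective holomorphic map $g=f\circ\mu:Z\to X$. A modification of manifolds induces an isomorphism of fundamental groups. Thus we can define
\[
f^*:=(\mu^*)^{-1}\circ g^*:H^1(X,\RR)\longrightarrow H^1(Y,\RR),
\]
and this map does not depend on $Z$.

\begin{lem}\label{inj}
The map $f^*$ is injective.
\end{lem}

\begin{proof}
Let $X^\circ\subset X$ be the set of regular values of $g$. It is the complement of a proper analytic subset, so $\pi_1(X^\circ)\to\pi_1(X)$ is onto. Over $X^\circ$, the map $g$ is a smooth fibre bundle with compact fibres. Therefore the image of $\pi_1(g^{-1}(X^\circ))$ has finite index in $\pi_1(X^\circ)$, and $g_*\pi_1(Z)$ has finite index in $\pi_1(X)$.
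\end{proof}

A holomorphic map $S_\lambda\to X$ need not lift to $Y$, even meromorphically. For this reason we work with the following notion.

\begin{defi}
A \emph{Hopf correspondence} on a compact complex manifold $Y$ consists of a compact complex manifold $\Sigma$ and holomorphic maps
\[
S_\lambda\xleftarrow{\ p\ }\Sigma\xrightarrow{\ h\ }Y,
\]
for some $0<\lambda<1$, such that $p$ is onto and $(p,h):\Sigma\to S_\lambda\times Y$ is bimeromorphic onto its image. A class $\eta\in H^1(Y,\RR)$ has \emph{slope} $\kappa\in\RR$ on this correspondence if $h^*\eta=\kappa\,p^*\eps$.
\end{defi}

\begin{lem}\label{transport}
Let $f:Y\dashrightarrow X$ be a dominant meromorphic map of compact complex manifolds and let $\xi\in H^1(X,\RR)$. Let $s:S_\lambda\to X$ be a holomorphic map with $s^*\xi=\kappa\eps$. Then there is a Hopf correspondence on $Y$ on which $f^*\xi$ has slope $\kappa$.
\end{lem}

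\begin{proof}
Let $Z$, $\mu$ and $g$ be as above. Since $g$ is onto, the compact analytic set
\[
\{(x,z)\in S_\lambda\times Z \mid s(x)=g(z)\}
\]
has an irreducible component which projects onto $S_\lambda$. Let $\Sigma_0$ be a resolution of this component, with its two projections $p_0:\Sigma_0\to S_\lambda$ and $j:\Sigma_0\to Z$. Put $h_0:=\mu\circ j$. Then
\begin{equation}\label{rel}
h_0^*f^*\xi=j^*g^*\xi=p_0^*s^*\xi=\kappa\,p_0^*\eps .
\end{equation}
Let $\Sigma$ be a resolution of the image of $(p_0,h_0)$ in $S_\lambda\times Y$, and let $p$ and $h$ be its projections. This is a Hopf correspondence. The induced meromorphic map $\Sigma_0\dashrightarrow\Sigma$ is dominant, and by \eqref{rel} it pulls $h^*f^*\xi-\kappa\,p^*\eps$ back to zero. By Lemma~\ref{inj}, this class vanishes.
\end{proof}

\section{Locally conformally K\"ahler metrics and pseudoconvex hypersurfaces}\label{SecSign}

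In this section, $Y$ is a compact complex manifold of dimension at least $2$. Given a Hopf correspondence $(\Sigma,p,h)$ on $Y$, we denote by $\tilde\Sigma\to\Sigma$ the pull-back by $p$ of the covering $\CC^2\setminus\{0\}\to S_\lambda$. This $\ZZ$-covering may be disconnected. We denote by $\gamma$ its deck transformation lying over $z\mapsto\lambda z$, and by $\tilde p:\tilde\Sigma\to\CC^2\setminus\{0\}$ the projection, which is proper. Forms, functions and maps pulled back to $\tilde\Sigma$ keep their names.

\subsection{Lee classes}

\begin{defi}
A Hermitian metric with fundamental form $\Omega$ is \emph{lcK} if $d\Omega=\theta\wedge\Omega$ for a closed real one-form $\theta$. The class $[\theta]\in H^1(Y,\RR)$ is its \emph{Lee class}. The metric is \emph{Vaisman} if $\theta$ is non-zero and parallel.
\end{defi}

If the Lee class vanishes, the metric is conformal to a K\"ahler metric. In particular, the Lee class is non-zero whenever $b_1(Y)$ is odd.

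\begin{prop}\label{signlck}
The Lee class of an lcK metric on $Y$ cannot have negative slope on a Hopf correspondence.
\end{prop}

\begin{proof}
Suppose that $h^*[\theta]=\kappa\,p^*\eps$ with $\kappa<0$, and write $\dim\Sigma=m+2$.

We claim first that $\dim h(\Sigma)\geq m+1$. The image of $(p,h)$ has dimension $m+2$ and lies in the irreducible variety $S_\lambda\times h(\Sigma)$. If the claim fails, these two sets coincide. Then $\Sigma$ is bimeromorphic to $S_\lambda\times R$, where $R$ is a resolution of $h(\Sigma)$. On this product, $h^*[\theta]$ comes from the second factor and $p^*\eps$ from the first. Restricting to $S_\lambda\times\{\mathrm{pt}\}$ gives $\kappa=0$, a contradiction. This proves the claim.

Write $h^*\theta=\kappa\,p^*d\tau+d\psi$, where $\psi$ is a smooth function on $\Sigma$. On $\tilde\Sigma$, the $(1,1)$-form
\[
\omega:=\e^{-\kappa\tau-\psi}\,h^*\Omega
\]
is closed and semipositive, and $\gamma^*\omega=\e^{-\kappa}\omega$. Consider also the function
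\[
\Phi:=\e^{(m+1)\kappa\tau}=\|z\|^{b},\qquad b=\frac{(m+1)\kappa}{\log\lambda}>0 .
\]
As $b>0$, it is strictly plurisubharmonic on $\CC^2\setminus\{0\}$. Since $\gamma^*\Phi=\e^{(m+1)\kappa}\Phi$, the form $\omega^{m+1}\wedge d^c\Phi$ descends to $\Sigma$. Stokes' theorem gives
\begin{equation}\label{stokes}
\int_\Sigma\omega^{m+1}\wedge dd^c\Phi=0 .
\end{equation}

The integrand is non-negative. We show that it is positive at a general point. At such a point $(dp,dh)$ is injective, $dp$ has rank $2$, and $dh$ has rank at least $m+1$. Hence $\omega+dd^c\Phi$ is positive definite there, and we can diagonalize the two forms simultaneously:
\[
\omega=\sum_{j=1}^{m+2}a_j\,i\,e_j\wedge\bar e_j,\qquad
dd^c\Phi=\sum_{j=1}^{m+2}b_j\,i\,e_j\wedge\bar e_j,\qquad a_j,b_j\geq0,\quad a_j+b_j=1 .
\]
Exactly two of the $b_j$ are non-zero, say $b_1$ and $b_2$, so $a_j=1$ for $j\geq3$. As $\omega$ has rank at least $m+1$, one of $a_1,a_2$ is non-zero. The integrand at this point is $a_1b_2+a_2b_1>0$ times a volume form. This contradicts \eqref{stokes}.
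\end{proof}

\subsection{Global strongly pseudoconvex hypersurfaces}

\begin{defi}
A \emph{global strongly pseudoconvex hypersurface (GSPH)} in $Y$ is a compact connected real hypersurface $N$ with the following two properties:
\begin{enumerate}
\item $Y\setminus N$ is connected;
\item $N=\{\rho=0\}$ for a smooth strictly plurisubharmonic function $\rho$, defined near $N$, with $d\rho\neq0$.
\end{enumerate}
\end{defi}

The middle sphere of a global spherical shell is a GSPH.

To a GSPH we attach a class $[N]\in H^1(Y,\RR)$ as follows. Take $\delta>0$ so small that $\{|\rho|<\delta\}$ is a collar of $N$. Take a smooth odd non-decreasing function $\sigma:\RR\to\RR$ with $\sigma(x)=x$ near $0$ and $\sigma(x)=\frac12$ for $x\geq\delta/2$. Define a smooth map $a:Y\to\RR/\ZZ$ by $a=-\sigma(\rho)$ on the collar and $a=\frac12$ elsewhere, and put $[N]:=[da]$. This class counts the crossings of $N$ from $\{\rho>0\}$ to $\{\rho<0\}$. It is non-zero because $Y\setminus N$ is connected.

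\begin{prop}\label{signgsph}
The class of a GSPH in $Y$ cannot have negative slope on a Hopf correspondence.
\end{prop}

\begin{proof}
Suppose that $h^*[N]=\kappa\,p^*\eps$ with $\kappa<0$. Replace $\tilde\Sigma$ by one of its connected components. The map $\tilde p$ is still proper and generically of rank $2$, so it is onto by Remmert's proper mapping theorem. Write $h^*da=\kappa\,p^*d\tau+d\psi$, with $\psi$ smooth on $\Sigma$. After adding a constant to $\psi$, the function
\[
u:=\kappa\tau+\psi=\frac{\kappa}{\log\lambda}\log\|z\|+\psi
\]
is a real lift of $a\circ h$ to $\tilde\Sigma$. Near any point where $u=0$ we have $u=-\rho\circ h$, so $-u$ is plurisubharmonic there. Since $\kappa/\log\lambda>0$ and $\psi$ is bounded, the set
\[
K:=\{0\}\cup\tilde p\big(\{u\leq0\}\big)\subset\CC^2
\]
is compact and contains a ball $\{\|z\|<r_0\}$.

Let $\Delta\subset\CC^2\setminus\{0\}$ be the set of critical values of $\tilde p$. It is a proper closed analytic subset. Its one-dimensional part extends across the origin by the Remmert--Stein theorem, and only finitely many of its isolated points lie in $K\cap\{\|z\|\geq r_0\}$. Hence there is an entire function $P\not\equiv0$ which vanishes on $\Delta\cap K\cap\{\|z\|\geq r_0\}$. Choose $c>0$ with $c\max_K\|z\|^2<\max_K|P|^2$, and let $z_0$ be a maximum point on $K$ of the strictly plurisubharmonic function
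\[
\chi:=|P|^2+c\|z\|^2 .
\]
The point $z_0$ is not interior to $K$, so $\|z_0\|\geq r_0$. By the choice of $c$ we have $P(z_0)\neq0$. Therefore $z_0\notin\Delta$.

The Taylor expansion of $\chi$ at $z_0$ reads
\[
\chi(z)=\chi(z_0)+\operatorname{Re}Q(z-z_0)+L(z-z_0)+o(\|z-z_0\|^2),
\]
where $Q$ is a holomorphic polynomial with $Q(0)=0$ and $L$ is a positive definite Hermitian form. Let $\varphi:(\CC,0)\to(\CC^2,z_0)$ be a non-constant holomorphic germ with $Q(\varphi-z_0)\equiv0$. For small $\zeta\neq0$ we have $\chi(\varphi(\zeta))>\chi(z_0)$, and hence $\varphi(\zeta)\notin K$.

Choose $x_0\in\tilde p^{-1}(z_0)$ with $u(x_0)\leq0$. As $\tilde p$ is a submersion at $x_0$, the germ $\varphi$ has a holomorphic lift $\tilde\varphi$ with $\tilde\varphi(0)=x_0$. By the definition of $K$, we have $u(\tilde\varphi(\zeta))>0$ for small $\zeta\neq0$. Thus $u(x_0)=0$, and $-u\circ\tilde\varphi$ is a subharmonic function with a strict local maximum at $0$. This is impossible.
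\end{proof}

\subsection{The obstruction}

\begin{thm}\label{obstruction}
Let $X$ be a compact complex manifold and let $\xi\in H^1(X,\RR)$. Suppose that there are holomorphic maps $s_\pm:S_{\lambda_\pm}\to X$ with
\[
s_\pm^*\xi=\kappa_\pm\,\eps,\qquad \kappa_-<0<\kappa_+ .
\]
Let $f:Y\dashrightarrow X$ be a dominant meromorphic map from a compact complex manifold. Then no non-zero real multiple of $f^*\xi$ is a Lee class or the class of a GSPH. In particular:
\begin{enumerate}
\item if $b_1(Y)=1$, then $Y$ has neither an lcK metric nor a GSPH;
\item $Y$ is not a Kato manifold.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c\neq0$. By Lemma~\ref{transport}, the class $cf^*\xi$ has slope $c\kappa_+$ on one Hopf correspondence and slope $c\kappa_-$ on another. One of these two numbers is negative, so Propositions~\ref{signlck} and~\ref{signgsph} give the first assertion.

By Lemma~\ref{inj}, we have $f^*\xi\neq0$. If $b_1(Y)=1$, this class spans $H^1(Y,\RR)$. In this case Lee classes and classes of GSPHs are non-zero, and (1) follows. A Kato manifold has a GSPH and has fundamental group $\ZZ$ by \cite{kato}, so (2) follows from (1).
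\end{proof}

\section{Hopf bundles over the projective line}\label{SecBundles}

From now on we fix $0<q<1$ and $n\geq3$, and we put $r:=n-1\geq2$. To a holomorphic vector bundle $V$ of rank $r$ on $\CP^1$ we associate the compact complex manifold
\[
X(V):=V^\times/q^{\ZZ}
\]
of dimension $n$, where $q$ acts by fibrewise multiplication. As $r\geq2$, the manifold $V^\times$ is simply connected. Hence $\pi_1(X(V))\cong\ZZ$. We denote by $\xi\in H^1(X(V),\RR)$ the class which takes the value $1$ on the deck transformation $v\mapsto qv$.

For $1\leq d\leq r$ and $k\geq1$, consider the following bundles of rank $r$ and degree $-d$:
\begin{equation}\label{bundles}
W_d:=\OO(-1)^{\oplus d}\oplus\OO^{\oplus(r-d)},\qquad
V_{d,k}:=\OO\big(-d-(r-1)k\big)\oplus\OO(k)^{\oplus(r-1)} .
\end{equation}

\begin{lem}\label{general}
The manifold $X(W_1)$ is the blow-up $\hat H$ of $(\CC^n\setminus\{0\})/q^{\ZZ}$ along $(\CC^{n-2}\setminus\{0\})/q^{\ZZ}$. The manifold $X(W_r)$ has a Vaisman metric and a GSPH, and it contains no rational curve.
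\end{lem}

\begin{proof}
The total space of $W_1=\OO(-1)\oplus\OO^{\oplus(n-2)}$ is the blow-up of $\CC^2\times\CC^{n-2}$ along $\{0\}\times\CC^{n-2}$. The zero section is the preimage of the origin, and the blow-down map commutes with scalar multiplication. This proves the first assertion.

The bundle $W_r$ is a subbundle of the trivial bundle with fibre $\CC^2\otimes\CC^r$. The projection to this fibre identifies $W_r^\times$ with the cone $C$ of tensors of rank one, which is a closed submanifold of $(\CC^2\otimes\CC^r)\setminus\{0\}$. Let $N=\{v\in C\mid\|v\|=1\}$ be its link, which is connected. The metric on $C$ with fundamental form $\|v\|^{-2}dd^c\|v\|^2$ descends to $X(W_r)$ and has Lee form $-d\log\|v\|^2$. It is a product metric on $C\cong\RR\times N$, where the first coordinate is $\log\|v\|$. So the Lee form is parallel. The image of $N$ in $X(W_r)\cong S^1\times N$ is a GSPH, with defining function $\|v\|^2-1$. Finally, a rational curve in $X(W_r)$ would lift to $C\subset\CC^{2r}$, which is impossible.
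\end{proof}

\begin{lem}\label{opposite}
There are holomorphic maps $s_\pm:S_{\lambda_\pm}\to X(V_{d,k})$ with $s_\pm^*\xi=\pm\eps$.
\end{lem}

\begin{proof}
A linear embedding of $\CC^2$ into a fibre of $V_{d,k}$ induces a map $s_+:S_q\to X(V_{d,k})$ with $s_+^*\xi=\eps$.

To construct $s_-$, fix one summand $\OO(k)$ of $V_{d,k}$. Its fibre over $[z]\in\CP^1$ is the dual of the line $(\CC z)^{\otimes k}$. For $z\in\CC^2\setminus\{0\}$, let $\ell(z)$ be the element of this fibre which takes the value $1$ on $z^{\otimes k}$. The map $\ell:\CC^2\setminus\{0\}\to V_{d,k}^\times$ is holomorphic, and $\ell(\lambda z)=\lambda^{-k}\ell(z)$. For $\lambda=q^{1/k}$ this reads $\ell(\lambda z)=q^{-1}\ell(z)$. Thus $\ell$ induces a map $s_-:S_\lambda\to X(V_{d,k})$ with $s_-^*\xi=-\eps$.
\end{proof}

\begin{lem}\label{distinct}
For fixed $d$, the manifolds $X(V_{d,k})$, $k\geq1$, are pairwise non-bimeromorphic.
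\end{lem}

\begin{proof}
Let $X$ be a compact complex manifold with infinite cyclic fundamental group, and let $\gamma$ generate the deck group of its universal cover $\tilde X$. Put
\[
e(X):=\sum_{j=\pm1}\dim\{F\in\OO(\tilde X)\mid F\circ\gamma=q^{j}F\}.
\]
This number does not depend on the choice of $\gamma$. A modification of compact manifolds lifts to an equivariant modification of their universal covers, and the latter identifies their holomorphic functions. So $e(X)$ is a bimeromorphic invariant.

Since $r\geq2$, a holomorphic function on $V^\times$ extends across the zero section by Hartogs' theorem. Expand it into fibrewise homogeneous polynomials. The equation $F(qv)=q^{-1}F(v)$ then forces $F=0$, while $F(qv)=qF(v)$ means that $F$ is fibrewise linear. Therefore
\[
e\big(X(V_{d,k})\big)=h^0(\CP^1,V_{d,k}^*)=d+(r-1)k+1,
\]
and this number determines $k$.
\end{proof}

\section{The limits}\label{SecLimits}

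The next lemma is the usual degeneration of an extension to a direct sum.

\begin{lem}\label{jump}
For $1\leq d\leq r$ and $k\geq1$, there is a holomorphic vector bundle $\mathcal V$ on $\CP^1\times\CC$ which restricts to $V_{d,k}$ on $\CP^1\times\{0\}$ and is isomorphic to the pull-back of $W_d$ on $\CP^1\times\CC^*$.
\end{lem}

\begin{proof}
Put $A:=\OO(-d-(r-1)k)$ and $B:=\OO(k)^{\oplus(r-1)}$. The bundle $\mathrm{Hom}(W_d,B)$ is globally generated. In each of its fibres, the non-surjective maps form a subvariety of codimension $2$. Since the base is a curve, a general morphism $W_d\to B$ is surjective at every point. Its kernel is a line bundle of the same degree as $A$, so we have an exact sequence
\[
0\longrightarrow A\longrightarrow W_d\longrightarrow B\longrightarrow0 .
\]
Choose trivializations adapted to this sequence. The transition matrices of $W_d$ are then the values at $t=1$ of matrices of the form
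\[
\begin{pmatrix}\alpha_{ij}&t\,\nu_{ij}\\0&\beta_{ij}\end{pmatrix},
\]
where $(\alpha_{ij})$ and $(\beta_{ij})$ are cocycles for $A$ and $B$. These matrices form a cocycle for every $t\in\CC$, and so they define a bundle $\mathcal V$ on $\CP^1\times\CC$. For $t=0$ we get $A\oplus B=V_{d,k}$. For $t\neq0$, the cocycle is the conjugate of that of $W_d$ by $\mathrm{diag}(t,1,\ldots,1)$.
\end{proof}

\begin{thm}\label{main}
Let $n\geq3$, $1\leq d\leq n-1$ and $k\geq1$. There is a proper holomorphic submersion $\mathcal X\to\CC$ of relative dimension $n$, isomorphic to $X(W_d)\times\CC^*$ over $\CC^*$, whose central fibre $X_0=X(V_{d,k})$ has the following properties.
\begin{enumerate}
\item There is no dominant meromorphic map from a Kato manifold to $X_0$.
\item There is no dominant meromorphic map to $X_0$ from a compact complex manifold with $b_1=1$ which has an lcK metric or a GSPH.
\item No finite unramified covering of $X_0$ is bimeromorphic to a compact complex manifold with an lcK metric or a GSPH.
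\end{enumerate}
For fixed $d$, the central fibres corresponding to different values of $k$ are not bimeromorphic. For $d=1$, the general fibre is the blown-up Hopf manifold $\hat H$. For $d=n-1$, it is a Vaisman manifold with a GSPH.
\end{thm}

\begin{proof}
Let $\mathcal V$ be as in Lemma~\ref{jump} and put $\mathcal X:=\mathcal V^\times/q^{\ZZ}$. This is a holomorphic fibre bundle over $\CP^1\times\CC$ with compact fibres, so the projection $\mathcal X\to\CC$ is a proper submersion. It has the required central fibre and the required form over $\CC^*$.

By Lemma~\ref{opposite}, Theorem~\ref{obstruction} applies to $X_0$. This gives (1) and (2). A manifold bimeromorphic to a finite unramified covering of $X_0$ has fundamental group $\ZZ$ and dominates $X_0$, so (3) follows from (2). The remaining assertions are Lemmas~\ref{distinct} and~\ref{general}.
\end{proof}

Taking $M=X(W_{n-1})$, we obtain:

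\begin{cor}\label{fillings}
For every $n\geq3$ there is an $n$-dimensional compact Vaisman manifold $M$ without rational curves, such that $M\times\CC^*\to\CC^*$ extends to infinitely many proper holomorphic submersions over $\CC$ with pairwise non-bimeromorphic central fibres.
\end{cor}

\begin{rmk}\label{surfaces}
The bound $n\geq3$ cannot be improved for limits of blown-up Hopf manifolds. Let $S$ be a smooth limit of blown-up primary Hopf surfaces. Then $\pi_1(S)\cong\ZZ$, and $S$ is of class VII because the Kodaira dimension of surfaces is invariant under deformation. If the minimal model of $S$ has $b_2=0$, it is a primary Hopf surface by \cite{kod}. If it has $b_2>0$, it contains a global spherical shell by the main theorem of \cite{gss}. In both cases the shell can be shrunk so as to avoid the finitely many blown-up points. Hence $S$ itself contains a global spherical shell.
\end{rmk}

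\end{document}
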